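# A SHORT PROOF OF THE HILBERT SERIES FORMULAS FOR RESIDUAL INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short proof of the formulas of Chardin, Eisenbud and Ulrich for the Hilbert series of a residual intersection. Each formula is the Euler characteristic of the dual of one subcomplex of the Koszul complex. No earlier theorem on residual intersections is assumed.

## Introduction

Let $R$ be a standard graded algebra of dimension $n$ over a field, with canonical module $\omega$, and write $[\![M]\!]=\sum(\dim M_i)t^i$ for the Hilbert series of a finitely generated graded module $M$. Given a homogeneous ideal $I$ of height $g$ and forms $f_1,\dots,f_s\in I$, set
$$\mathfrak A=(f_1,\dots,f_s),\qquad \mathfrak K=\mathfrak A:I .$$
When $\operatorname{ht}\mathfrak K\ge s$, one calls $\mathfrak K$ an *$s$-residual intersection* of $I$, a notion that goes back to Artin and Nagata [1]. Under local conditions on $I$, Chardin, Eisenbud and Ulrich [3, 1.4] expressed the Hilbert series of $R/\mathfrak A$ and $R/\mathfrak K$ through the degrees of the $f_i$ and the series of $R$ and of the modules $\omega/I^j\omega$.

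For example, let $R$ be a polynomial ring, let $I$ define a smooth projective variety, and take $s<n$ forms of the same degree $d$. With the convention that $I^j=R$ for $j\le 0$, their result says that, up to a Laurent polynomial,
$$[\![R/\mathfrak K]\!](t)=(-1)^n\sum_{i=0}^s(-1)^i\binom si t^{id}\,[\![I^{i-g+1}\omega]\!](t^{-1}).$$
The right side is the Euler characteristic of the dual of the complex with terms $I^{i-g+1}\omega\otimes\bigwedge^iR^s$ and the Koszul differential. We show directly that, in the relevant codimensions, this dual has just one cohomology module, and that the module is $R/\mathfrak K$. Lowering every exponent by one gives $R/\mathfrak A$ instead.

The proof in [3] passes through a chain of intermediate residual intersections. It relies on Ulrich's theorems about their Cohen–Macaulayness, their canonical modules, and the depths of certain related modules [14, 1.7, 2.7, 2.9], and it follows the grading of the canonical module along the chain by a succession of comparison maps. Here those theorems are not needed, and the comparison with $R/\mathfrak A$ or $R/\mathfrak K$ is made by one explicit map. We use only standard facts about Koszul complexes, Ext and duality. Ulrich's description of the canonical module comes out as a by-product.

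Several ingredients have earlier sources. Our complex for $R/\mathfrak K$ appears in work of Bachmann and Wickelgren [2, Section 4], which builds on the duality theory of [6], as a resolution of $I^{s-g+1}/\mathfrak AI^{s-g}$. It is implicit in [3, 1.3(b)] and is analogous to the Skoda complexes of [12, 9.6]. The idea of first extracting a cyclic module from a complex, and identifying it with $R/\mathfrak K$ afterwards, occurs in Hassanzadeh [7] and in Chardin, Naéliton and Tran [4], with different complexes and with hypotheses on Koszul homology. Our two preliminary lemmas are classical, and we include their proofs. The new step is the direct computation of the dual in Proposition 1.4.

Section 1 contains that computation, which is local and ungraded. In Section 2 we deduce the formulas, without the weak regular sequence hypothesis of [3]. One point about the statement needs care. The depth bounds in [3, 1.4] involve $\dim R_\mathfrak p/I_\mathfrak p$, and this must be read as $\dim R_\mathfrak p-g$: if the height of $I_\mathfrak p$ is allowed to vary, the printed formulas can fail (Example 2.3). The same proof gives the correct formulas in that case too (Remark 2.4).

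## 1. Duality for a subcomplex of the Koszul complex

All rings are Noetherian. The unit ideal has infinite height, and the zero module has infinite depth and codimension. We write $\mu$ for the minimal number of generators. An ideal $I$ satisfies $G_s$ if $\mu(I_\mathfrak p)\le\operatorname{ht}\mathfrak p$ for all $\mathfrak p\in V(I)$ of height less than $s$.

**Definition 1.1.** Let $\mathbf f=f_1,\dots,f_s$ be elements of an ideal $I\subset R$, and let
$$K:\quad 0\to K^0\to K^1\to\cdots\to K^s\to0,\qquad K^i=\textstyle\bigwedge^iR^s,$$
be their Koszul cochain complex. For an integer $c$ and a module $M$, let $C_c(\mathbf f;M)$ be the subcomplex of $K\otimes M$ with terms
$$C_c(\mathbf f;M)^i=K^i\otimes I^{i-c}M .$$
When $M=R$ we write $C_c(\mathbf f)$, or simply $C_c$.

Since $C_c$ and $K$ agree in degrees at most $c$, we have
$$H^i(C_c)=H^i(K)\ \text{ for } i\le c,\qquad H^s(C_c)=I^{s-c}/(\mathbf f)I^{s-c-1}\ \text{ if } s>c. \tag{1}$$

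We begin with a form of the general position argument of [1] and [5]; see also [14, Section 1].

**Lemma 1.2.** *Let $R$ be a local ring of dimension $h$, and let $I$ be a proper ideal satisfying $G_{h+1}$. There are $a_1,\dots,a_h\in I$ such that the ideals $\mathfrak a_i=(a_1,\dots,a_i)$, for $0\le i\le h$, satisfy $(\mathfrak a_i)_\mathfrak q=I_\mathfrak q$ whenever $\operatorname{ht}\mathfrak q<i$, and also whenever $\operatorname{ht}\mathfrak q=i$ and $\mathfrak q\supset I$. In particular $\mathfrak a_h=I$.*

**Proof.** Put $w(\mathfrak q)=\operatorname{ht}\mathfrak q$ if $\mathfrak q\supset I$, and $w(\mathfrak q)=\operatorname{ht}\mathfrak q+1$ otherwise. It suffices to arrange that
$$\mu((I/\mathfrak a_i)_\mathfrak q)\le\max\{0,\,w(\mathfrak q)-i\}\quad\text{for all primes }\mathfrak q .$$
This holds for $i=0$. Assume it for $i$, set $M=I/\mathfrak a_i$, and call $\mathfrak q$ critical if $\mu(M_\mathfrak q)=w(\mathfrak q)-i>0$. We need an element $a_{i+1}\in I$ with nonzero image in $M\otimes\kappa(\mathfrak q)$ for every critical $\mathfrak q$.

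The sets $W_v=\{\mathfrak q:\mu(M_\mathfrak q)\ge v\}$ are closed, and empty for large $v$. By the displayed inequality, a critical prime with $\mu(M_\mathfrak q)=v$ is minimal in $W_v\cap V(I)$ or in $W_v$. So there are only finitely many critical primes. Number them so that $\mathfrak q_j\not\subset\mathfrak q_l$ for $j<l$. If $a$ works at $\mathfrak q_1,\dots,\mathfrak q_{l-1}$ but not at $\mathfrak q_l$, choose $b$ that works at $\mathfrak q_l$ and $x\in\bigcap_{j<l}\mathfrak q_j\setminus\mathfrak q_l$. Then $a+xb$ works at $\mathfrak q_1,\dots,\mathfrak q_l$. $\square$

The hypothesis of the next lemma says that the $a_i$ form a $d$-sequence. Its conclusion is the known fact that the Rees algebra of such an ideal has regularity zero; see [8], [10] and [13].

**Lemma 1.3.** *Let $I=(a_1,\dots,a_h)$, write $\mathfrak a_u=(a_1,\dots,a_u)$, and suppose that*
$$(\mathfrak a_u:a_{u+1})\cap I=\mathfrak a_u\quad\text{for }0\le u<h. \tag{2}$$
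*Then for every generating sequence $\mathbf f$ of $I$ and all integers $i>c$, one has $H^i(C_c(\mathbf f))=0$.*

**Proof.** For any sequence $\mathbf b$ in $I$ and any $b\in I$, there is an exact sequence
$$0\to C_{c-1}(\mathbf b)[-1]\to C_c(\mathbf b,b)\to C_c(\mathbf b)\to0, \tag{3}$$
whose connecting maps are multiplication by $\pm b$. It splits if $b=0$. Hence the assertion, taken for all $c$ at once, is unaffected by adding or deleting zeros in $\mathbf f$. Writing $\mathbf a=a_1,\dots,a_h$, the sequences $(\mathbf a,\mathbf 0)$, $(\mathbf a,\mathbf f)$ and $(\mathbf 0,\mathbf f)$ differ by invertible matrices, so they give isomorphic complexes. We may therefore assume that $\mathbf f=\mathbf a$.

We first show that
$$\mathfrak a_u\cap I^m=\mathfrak a_uI^{m-1}\quad\text{for } m\ge1, \tag{4}$$
by induction on $m$ and descending induction on $u$. The cases $m=1$ and $u=h$ are clear. Otherwise, an element of the left side lies in $\mathfrak a_{u+1}I^{m-1}$, so it equals $y+a_{u+1}z$ with $y\in\mathfrak a_uI^{m-1}$ and $z\in I^{m-1}$. Then (2) gives $z\in\mathfrak a_u\cap I^{m-1}=\mathfrak a_uI^{m-2}$, which proves (4).

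Next we show, by induction on $u$, that $H^i(C_c(a_1,\dots,a_u))=0$ whenever $c<i<u$. This is trivial for $u=0$. By (3), to pass from $u$ to $u+1$ we need only the injectivity of the connecting map in degree $u$ when $m=u-c\ge1$. By (1) this map is, up to sign,
$$I^m/\mathfrak a_uI^{m-1}\xrightarrow{\ a_{u+1}\ }I^{m+1}/\mathfrak a_uI^m ,$$
and it is injective by (2) and (4). Finally, $H^h(C_c(\mathbf a))=0$ for $h>c$ by (1). $\square$

Now let $R$ be a Gorenstein local ring. For a bounded complex $X$ of finitely generated modules, put
$$E^\ell(X)=H^\ell\,\mathbf R\mathrm{Hom}_R(X,R).$$
We will use three standard facts.

- **(E1)** For a finitely generated module $M\neq0$, the least and the greatest $q$ with $\operatorname{Ext}^q_R(M,R)\ne0$ are $\operatorname{codim}M$ and $\dim R-\operatorname{depth}M$.
- **(E2)** One has $E^\ell(X)=0$ if $\operatorname{Ext}_R^{\ell+i}(X^i,R)=0$ for all $i$, and also if $\operatorname{Ext}_R^{\ell+i}(H^i(X),R)=0$ for all $i$. (Filter $X$ by either kind of truncation.)
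- **(E3)** If $E^\ell(X)=0$ for all $\ell\ne0$, then $\operatorname{Ext}^q_R(E^0(X),R)\cong H^q(X)$ for all $q$. (This is biduality.)

Projection onto $K^0=R$ is a map of complexes $C_c\to R$. We denote its class in $E^0(C_c)$ by $\varepsilon$.

**Proposition 1.4.** *Let $R$ be a Gorenstein local ring, let $g\ge0$, and let $I$ be an ideal of height at least $g$, possibly the unit ideal, that satisfies $G_s$. Let $\mathfrak A=(f_1,\dots,f_s)\subset I$, and suppose that $\mathfrak K=\mathfrak A:I$ has height at least $s$. Let $c$ be $g$ or $g-1$, and assume that*
$$\operatorname{depth}R/I^j\ge\dim R-g-j+1\quad\text{for }1\le j\le s-c .$$
*Then $E^\ell(C_c)=0$ for $\ell\ne0$, and $E^0(C_c)$ is generated by $\varepsilon$. The annihilator of $\varepsilon$ is $\mathfrak A$ if $c=g$, and $\mathfrak K$ if $c=g-1$.*

**Proof.** By (E1), the depth hypothesis says that
$$\operatorname{Ext}^q_R(R/I^j,R)=0\quad\text{for } q\ge g+j\text{ and } j\le s-c. \tag{5}$$
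In particular, all the hypotheses localize. We use induction on $s$.

*Step 1: degrees $\ell\ge0$.* The $i$-th term of $K/C_c$ is a direct sum of copies of $R/I^{i-c}$. So (5) and (E2) give $E^\ell(K/C_c)=0$ for $\ell\ge g-c$. Consider the exact sequence
$$E^\ell(K/C_c)\to E^\ell(K)\to E^\ell(C_c)\to E^{\ell+1}(K/C_c).$$
Here $E^\ell(K)=0$ for $\ell>0$, and $E^0(K)=R/\mathfrak A$ is generated by the projection onto $K^0$. It follows that $E^\ell(C_c)=0$ for $\ell>0$, and that $E^0(C_c)=R\varepsilon\cong R/\mathfrak B$ for an ideal $\mathfrak B\supset\mathfrak A$. If $c=g$, then $\mathfrak B=\mathfrak A$.

*Step 2: degrees $\ell<0$.* We claim that
$$\text{if } \operatorname{ht}\mathfrak p<s \text{ and } H^i(C_c)_\mathfrak p\ne0,\text{ then } i=c=g\le\operatorname{ht}\mathfrak p. \tag{6}$$
Since $C_c$ vanishes in degrees above $s$, this implies that $\operatorname{codim}H^i(C_c)\ge i$ for every $i$. Then $E^\ell(C_c)=0$ for $\ell<0$, by (E1) and (E2).

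The claim is vacuous if $s=0$. To prove it in general, localize at $\mathfrak p$, so that $h=\dim R<s$ and $\mathfrak A=I$. If $I=R$, then $C_c=K$ is exact. Otherwise $g\le h$, and we choose $a_1,\dots,a_h$ as in Lemma 1.2.

Fix $u<h$. Since $\operatorname{ht}(\mathfrak a_u:I)\ge u$, the induction hypothesis applies to $C_g(a_1,\dots,a_u)$. Together with (E3) it gives
$$\operatorname{Ext}^q_R(R/\mathfrak a_u,R)\cong H^q(C_g(a_1,\dots,a_u))=0\quad\text{for } q>u .$$
Localizing and using (E1), we see that every associated prime of $R/\mathfrak a_u$ has height at most $u$.

Condition (2) now follows by a familiar argument (compare [9], [11], [14]). Suppose that $\mathfrak q$ is an associated prime of $L=((\mathfrak a_u:a_{u+1})\cap I)/\mathfrak a_u$. Then $\operatorname{ht}\mathfrak q\le u$, and $\mathfrak q\supset\mathfrak a_{u+1}$ because $\mathfrak a_{u+1}L=0$. Lemma 1.2 gives $I_\mathfrak q=(\mathfrak a_{u+1})_\mathfrak q$, so $\mathfrak q\supset I$. The same lemma then gives $I_\mathfrak q=(\mathfrak a_u)_\mathfrak q$, so $L_\mathfrak q=0$, a contradiction. Thus $L=0$.

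By Lemma 1.3, $H^i(C_c)=0$ for $i>c$. For $i<g$ we have $H^i(C_c)=H^i(K)=0$ by (1), since $\mathfrak A=I$ has grade at least $g$. This proves (6).

*Step 3: the annihilator when $c=g-1$.* If $s<g$, then $C_{g-1}=K$, so $\mathfrak B=\mathfrak A$. In this case $\mathfrak A\supset I\mathfrak K$ has height at least $s$, so it is the unit ideal or is unmixed of height $s<g$. Either way $\mathfrak K=\mathfrak A$.

Now let $s\ge g$. The complex $C_g/C_{g-1}$ is annihilated by $I$. Hence the exact sequence
$$E^0(C_g/C_{g-1})\to E^0(C_g)=R/\mathfrak A\to E^0(C_{g-1})=R/\mathfrak B$$
shows that $I\mathfrak B\subset\mathfrak A$, that is, $\mathfrak B\subset\mathfrak K$.

For the other inclusion, let $H=H^s(C_{g-1})=I^{s-g+1}/\mathfrak AI^{s-g}$, a module annihilated by $\mathfrak K$. Let $X$ be the kernel of the surjection $C_{g-1}\to H[-s]$. The cohomology of $X$ lies in degrees less than $s$, and it has codimension at least $s$ by (6). So $E^0(X)=0$ by (E1) and (E2). Therefore $\operatorname{Ext}^s_R(H,R)$ maps onto $E^0(C_{g-1})=R/\mathfrak B$, and $\mathfrak K\subset\mathfrak B$. $\square$

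**Remark 1.5.** Suppose that $c=g-1$, $s\ge g$ and $\mathfrak K\neq R$. By (E3), $\operatorname{Ext}^q_R(R/\mathfrak K,R)\cong H^q(C_{g-1})$, which vanishes for $q>s$. Thus $R/\mathfrak K$ is Cohen–Macaulay of codimension $s$, with canonical module $I^{s-g+1}/\mathfrak AI^{s-g}$. This recovers Ulrich's theorem [14, 2.9].

## 2. The Hilbert series of a residual intersection

We follow the terminology of [3]. Let $R$ be a standard graded algebra of dimension $n$ over a field. The *true codimension* of a prime $\mathfrak p$ is $n-\dim R/\mathfrak p$. The condition $*G_s$ asks that $\mu(I_\mathfrak p)\le\dim R_\mathfrak p$ for all $\mathfrak p\in V(I)$ of true codimension less than $s$.

For $P,Q\in\mathbf Z[t,t^{-1},(1-t)^{-1}]$, we write $P\equiv_rQ$ if $(1-t)^{n-r-1}(P-Q)$ has no pole at $t=1$. This relation is preserved by $t\mapsto t^{-1}$. A finitely generated graded module that vanishes at all primes of true codimension at most $r$ is zero or has dimension less than $n-r$, so its Hilbert series is $\equiv_r0$.

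**Theorem 2.1** (Chardin–Eisenbud–Ulrich [3, 1.4]). *Let $R$ be as above, with canonical module $\omega$, and let $I$ be a homogeneous ideal of height $g$ satisfying $*G_s$. Let $\mathfrak A\subset I$ be generated by forms $f_1,\dots,f_s$ of degrees $d_1,\dots,d_s$, and suppose that $\mathfrak K=\mathfrak A:I$ has height at least $s$. Put $\Delta=\prod_i(1-t^{d_i})$, and let $\sigma_i$ be the $i$-th elementary symmetric function of $t^{d_1},\dots,t^{d_s}$.*

*Assume that for every $\mathfrak p\in V(\mathfrak A)$ of true codimension at most $r$, the ring $R_\mathfrak p$ is Gorenstein of dimension $n-\dim R/\mathfrak p$, and*
$$\operatorname{depth}R_\mathfrak p/I_\mathfrak p^j\ge\dim R_\mathfrak p-g-j+1 \tag{7}$$
*for $1\le j\le s-g$.*

(a) *One has*
$$[\![R/\mathfrak A]\!](t)\equiv_r\Delta\,[\![R]\!](t)-(-1)^{n-g}\sum_{j=1}^{s-g}(-1)^j\sigma_{g+j}\,[\![\omega/I^j\omega]\!](t^{-1}).$$

(b) *If (7) also holds for $j=s-g+1$ at the same primes, then*
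$$[\![R/\mathfrak K]\!](t)\equiv_r\Delta\,[\![R]\!](t)-(-1)^{n-g}\sum_{j=1}^{s-g+1}(-1)^{j-1}\sigma_{g+j-1}\,[\![\omega/I^j\omega]\!](t^{-1}).$$

**Proof.** Set $(c,\mathfrak B)=(g,\mathfrak A)$ in case (a), and $(c,\mathfrak B)=(g-1,\mathfrak K)$ in case (b). Write $R$ as a quotient of a standard graded polynomial ring $S$ in $N$ variables, and consider the graded dualizing complex
$$D=\mathbf R\mathrm{Hom}_S(R,S(-N))[N-n].$$
It has no cohomology in negative degrees and $H^0(D)=\omega$, so there is a natural morphism $\iota:\omega\to D$.

For a bounded complex $X$ of finitely generated graded $R$-modules, put $\chi(X)=\sum(-1)^i[\![H^i(X)]\!]$ and
$$X^\dagger=\mathbf R\mathrm{Hom}_R(X,D)=\mathbf R\mathrm{Hom}_S(X,S(-N))[N-n].$$
Then
$$\chi(X^\dagger)(t)=(-1)^n\chi(X)(t^{-1}). \tag{8}$$
Indeed, taking finite free resolutions over $S$ reduces this to the modules $S(-a)$, for which it is immediate.

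Let $\mathfrak p\in V(\mathfrak A)$ have true codimension at most $r$. Then $R_\mathfrak p$ is a Gorenstein quotient of codimension $N-n$ of the corresponding localization of $S$. Hence
$$\iota_\mathfrak p\text{ is an isomorphism, and }\omega_\mathfrak p\cong R_\mathfrak p. \tag{9}$$

Grade $K$ so that $K^0=R$ and the differential has degree zero. Thus $K^i=\bigoplus_{|J|=i}R(d_J)$, where $J\subset\{1,\dots,s\}$ and $d_J=\sum_{j\in J}d_j$. Let $C=C_c(\mathbf f;\omega)$. The composite of the projection $C\to\omega$ with $\iota$ is an element of degree zero in $H^0(C^\dagger)$. It defines a homogeneous map
$$\varphi:R\longrightarrow H^0(C^\dagger).$$

At each prime $\mathfrak p$ of true codimension at most $r$, the map $\varphi_\mathfrak p$ is surjective with kernel $\mathfrak B_\mathfrak p$, and $H^\ell(C^\dagger)_\mathfrak p=0$ for $\ell\neq0$. If $\mathfrak p\in V(\mathfrak A)$, this follows from (9) and Proposition 1.4. (The ideal $I_\mathfrak p$ satisfies $G_s$ because height and true codimension agree for the primes of $V(I)$ contained in $\mathfrak p$.) If $\mathfrak p\notin V(\mathfrak A)$, it holds because $C_\mathfrak p=(K\otimes\omega)_\mathfrak p$ is exact and $\mathfrak B_\mathfrak p=R_\mathfrak p$.

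Comparing both $R/\mathfrak B$ and $H^0(C^\dagger)$ with $R/(\mathfrak B\cap\ker\varphi)$, and using (8), we obtain
$$[\![R/\mathfrak B]\!](t)\equiv_r\chi(C^\dagger)(t)=(-1)^n\sum_{i=0}^s(-1)^i\sigma_i\,[\![I^{i-c}\omega]\!](t^{-1}). \tag{10}$$

It remains to rewrite the right side. Tensor the morphism $R\to\omega^\dagger$ defined by $\iota$ with the Koszul chain complex of $\mathbf f$. The result is a quasi-isomorphism at every prime of true codimension at most $r$: on $V(\mathfrak A)$ by (9), and elsewhere because both sides are exact. Taking Euler characteristics gives
$$\Delta\,[\![R]\!](t)\equiv_r(-1)^n\Delta\,[\![\omega]\!](t^{-1}).$$
Since $[\![I^j\omega]\!]=[\![\omega]\!]-[\![\omega/I^j\omega]\!]$ and $\sum(-1)^i\sigma_i=\Delta$, formula (10) becomes
$$[\![R/\mathfrak B]\!](t)\equiv_r\Delta\,[\![R]\!](t)-(-1)^n\sum_{i=c+1}^s(-1)^i\sigma_i\,[\![\omega/I^{i-c}\omega]\!](t^{-1}). \tag{11}$$
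Setting $j=i-c$ gives (a) and (b). $\square$

The formulas for Hilbert coefficients in [3, 1.9] follow by expanding at $t=1$. Put $z=1-t$. For a graded module $M$ of dimension at most $m$, define $e_i^m(M)$ by $[\![M]\!]=\sum_{i\ge0}(-1)^ie^m_i(M)z^{i-m}$. Also put $e_l(\mathbf d)=\sum\prod_j\binom{d_j}{i_j}$, summed over all $i_1,\dots,i_s\ge1$ with $\sum i_j=s+l$.

**Corollary 2.2.** *Let $s\ge g$ and $0\le i\le r-s$, and set*
$$T_i(c)=\sum_{l=0}^ie_{i-l}(\mathbf d)\,e^n_l(R)-\sum_{|J|>c}\ \sum_{l=0}^{s-g+i}(-1)^{s+|J|+l}\binom{d_J+n-g-l}{s-g+i-l}e_l^{n-g}(\omega/I^{|J|-c}\omega).$$
*Under the hypotheses of Theorem 2.1(a) and (b), respectively,*
$$e_i^{n-s}(I/\mathfrak A)=T_i(g)-(-1)^{s-g}e^{n-g}_{s-g+i}(R/I),\qquad e_i^{n-s}(R/\mathfrak K)=T_i(g-1).$$

**Proof.** The binomial theorem gives $\Delta=\sum_l(-1)^le_l(\mathbf d)z^{s+l}$. For $\dim M\le n-g$ we have
$$t^a[\![M]\!](t^{-1})=(-1)^{n-g}\sum_{l\ge0} e_l^{n-g}(M)\,(1-z)^{a+n-g-l}z^{l-(n-g)}.$$
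Now compare the coefficients of $z^{i-(n-s)}$ in (11), using $[\![I/\mathfrak A]\!]=[\![R/\mathfrak A]\!]-[\![R/I]\!]$. $\square$

Finally we consider the depth condition as it is printed in [3], namely
$$\operatorname{depth}R_\mathfrak p/I_\mathfrak p^j\ge\dim R_\mathfrak p/I_\mathfrak p-j+1. \tag{7$'$}$$
It is the same as (7) when $\operatorname{ht}I_\mathfrak p=g$ or $I_\mathfrak p=R_\mathfrak p$. When other heights occur, it does not imply the formulas of Theorem 2.1.

**Example 2.3.** Let $R=k[x_1,x_2,x_3]$, $r=s=2$ and $\mathfrak A=(x_1x_2,\,x_1x_3^2)$. The ideals $I=(x_1)$ and $I'=(x_1x_2,\,x_1x_3)$ both have height one and are complete intersections locally in codimension two. The ideals $\mathfrak A:I=(x_2,x_3^2)$ and $\mathfrak A:I'=(x_2,x_3)$ have height two. Both $I$ and $I'$ satisfy all the printed hypotheses of [3, 1.4(a)]. The left side of formula (a) is the same for both, but the right sides differ by
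$$t^5\,[\![I\omega/I'\omega]\!](t^{-1})=-\frac{t^2}{1-t}\not\equiv_2 0 .$$

**Remark 2.4.** Under $(7')$, each height contributes its own sum. Let $I_h$ be the intersection of the isolated primary components of $I$ of height $h$, with $I_h=R$ if there are none. Put $(\delta,\mathfrak B)=(0,\mathfrak A)$ in case (a) and $(\delta,\mathfrak B)=(1,\mathfrak K)$ in case (b). If (7) is replaced by $(7')$ in Theorem 2.1, then
$$[\![R/\mathfrak B]\!](t)\equiv_r\Delta\,[\![R]\!](t)-(-1)^n\sum_{h\ge g}\sum_{i=0}^s(-1)^i\sigma_i\,[\![\omega/I_h^{\,i-h+\delta}\omega]\!](t^{-1}).$$

**Proof.** If $s-g+\delta\le0$, no depth condition is imposed, the double sum vanishes, and Theorem 2.1 applies. Otherwise let $\mathfrak p\in V(I)$ have true codimension at most $r$. By the case $j=1$ of $(7')$, the ring $R_\mathfrak p/I_\mathfrak p$ is Cohen–Macaulay, so $I_\mathfrak p$ is unmixed of some height $h\ge g$. Thus $(I_h)_\mathfrak p=I_\mathfrak p$, and $(I_{h'})_\mathfrak p=R_\mathfrak p$ for $h'\ne h$.

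Repeat the proof of Theorem 2.1 with the subcomplex $C\subset K\otimes\omega$ whose terms are $K^i\otimes\bigcap_hI_h^{\,i-h+\delta}\omega$. At $\mathfrak p$ it equals $C_{h-\delta}(\mathbf f;\omega)_\mathfrak p$, and Proposition 1.4 applies with $h$ in place of $g$. Off $V(I)$ it equals $K\otimes\omega$, as before. The formula follows because the natural map
$$\omega\Big/\bigcap_hI_h^{\,i-h+\delta}\omega\longrightarrow\bigoplus_h\omega/I_h^{\,i-h+\delta}\omega$$
is an isomorphism at all primes of true codimension at most $r$. $\square$

## References

[1] M. Artin and M. Nagata, Residual intersections in Cohen–Macaulay rings, *J. Math. Kyoto Univ.* **12** (1972), 307–323.

[2] T. Bachmann and K. Wickelgren, On quadratically enriched excess and residual intersections, arXiv:2112.05960.

[3] M. Chardin, D. Eisenbud and B. Ulrich, Hilbert series of residual intersections, arXiv:1304.0044 (2013). Statements and numbering are cited from this version.

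[4] M. Chardin, J. Naéliton and Q. H. Tran, Cohen–Macaulayness and canonical module of residual intersections, *Trans. Amer. Math. Soc.* **372** (2019), 1601–1630.

[5] D. Eisenbud and E. G. Evans, Generating modules efficiently: theorems from algebraic K-theory, *J. Algebra* **27** (1973), 278–305.

[6] D. Eisenbud and B. Ulrich, Duality and socle generators for residual intersections, *J. Reine Angew. Math.* **756** (2019), 183–226.

[7] S. H. Hassanzadeh, Cohen–Macaulay residual intersections and their Castelnuovo–Mumford regularity, *Trans. Amer. Math. Soc.* **364** (2012), 6371–6394.

[8] J. Herzog, A. Simis and W. V. Vasconcelos, Koszul homology and blowing-up rings, in *Commutative Algebra*, Lecture Notes in Pure and Appl. Math. **84**, Marcel Dekker, New York, 1983, 79–169.

[9] J. Herzog, W. V. Vasconcelos and R. Villarreal, Ideals with sliding depth, *Nagoya Math. J.* **99** (1985), 159–172.

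[10] C. Huneke, The theory of $d$-sequences and powers of ideals, *Adv. Math.* **46** (1982), 249–279.

[11] C. Huneke, Strongly Cohen–Macaulay schemes and residual intersections, *Trans. Amer. Math. Soc.* **277** (1983), 739–763.

[12] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, Berlin, 2004.

[13] N. V. Trung, The Castelnuovo regularity of the Rees algebra and the associated graded ring, *Trans. Amer. Math. Soc.* **350** (1998), 2813–2832.

[14] B. Ulrich, Artin–Nagata properties and reductions of ideals, *Contemp. Math.* **159** (1994), 373–400.
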